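# Factorization and Extension of Entire Functions on Fréchet Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all entire functions on a Fréchet space factor through Banach spaces if and only if the space has Vogt's property $(\tilde\Omega)$. This closes the gap between the necessary and the sufficient condition found by Meise and Vogt in 1986, and identifies the nuclear Fréchet spaces from which entire functions always extend. We also show that entire functions extend from a nuclear subspace with a basis whenever the quotient has property $(DN)$.

## 1. Introduction

A continuous linear form or polynomial on a locally convex space is continuous for a single seminorm, and therefore comes from a Banach space. For an entire function the seminorm may have to change from point to point. Nachbin called a function uniformly holomorphic if one seminorm suffices, and observed that $h\mapsto h(h(0))$, on the space $\mathcal O(\mathbb C)$ of entire functions of one variable, is not of this kind [N1-2]. The purpose of this paper is to determine the Fréchet spaces on which all entire functions are uniformly holomorphic. By the main result, Theorem 3.1, they are exactly the spaces with the linear topological invariant $(\tilde\Omega)$. Neither nuclearity nor a basis is assumed.

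The problem is tied to the holomorphic Hahn–Banach theorem. Entire functions extend from closed subspaces of duals of nuclear Fréchet spaces [B], but not always from closed subspaces of nuclear Fréchet spaces [MV1]. For a nuclear space $E$, Meise and Vogt proved that all entire functions extend to all superspaces defined by Hilbert seminorms precisely when they all factor through Banach spaces [MV2]. Looking for a linear description of this property among nuclear Fréchet spaces, they showed in [MV3] that $(\tilde\Omega)$ is sufficient and that the weaker invariant $(LB^\infty)$ is necessary. As far as we know the gap has remained open, even for nuclear spaces with a basis. Later work has dealt with nonnuclear spaces [GGM], or has used the property as an invariant in its own right, under the names $(H_u)$ and $(H_{ub})$ [HK, HKH, Q].

Theorem 3.1 leads to Theorem 5.1: entire functions extend from $E$ to every Fréchet space $F\supset E$ with nuclear quotient if and only if $E$ has $(\tilde\Omega)$. One can also place the hypothesis on the quotient. By Theorem 5.2, if $E$ is nuclear and has a basis, extension is possible as soon as $F/E$ has $(DN)$, and among nuclear quotients no weaker condition will do.

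The new implication in Theorem 3.1 is the necessity of $(\tilde\Omega)$. Examples of Nachbin's type, as used in [MV1, MV3], are series $\sum \ell^n y_n$ with linear forms $\ell,y_n$. They encode linear operators into $\mathcal O(\mathbb C)$, and such operators detect only $(LB^\infty)$. We replace $y_n$ by a product of powers of many linear forms, each violating $(\tilde\Omega)$ at a different seminorm. Functionals that violate $(\tilde\Omega)$ were used in a related way in [DMV], to construct plurisubharmonic functions. Theorem 5.2 also depends on products. We extend each monomial factor by factor, and distribute an unavoidable loss among the factors so that the total is only exponential in the degree.

For background on holomorphic functions and on Fréchet spaces we refer to [D, MV4].

## 2. Entire functions and linear invariants

This section fixes notation and collects standard facts. All vector spaces are complex. Let $E$ be a Fréchet space with a fundamental sequence of seminorms $\|\ \|_1\le\|\ \|_2\le\dots$, and let $U_k=\{x:\|x\|_k\le1\}$. We write $E_k$ for the Banach space associated with $\|\ \|_k$, and $\pi_k\colon E\to E_k$ for the canonical map. If $h$ is a function on a set $A$, put $|h|_A=\sup_A\|h\|$. We abbreviate $|h|_{U_k}\in[0,\infty]$ to $|h|_k$.

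A map $f$ from $E$ to a Banach space is *entire* if it is continuous, and holomorphic on finite dimensional subspaces. It is *of bounded type* if it is bounded on bounded sets, which is automatic when $E$ is nuclear. It is *of uniformly bounded type* if it is bounded on all multiples of some $U_q$. It is *uniformly holomorphic* if it is continuous for some $\|\ \|_q$.

An entire $f$ is the sum of a series $\sum P_m$ of continuous $m$-homogeneous polynomials, and Cauchy's estimate gives
$$|P_m|_A\le|f|_A\qquad\text{for balanced }A\subset E.\tag{2.1}$$
Hence $|P_m|_A^{1/m}\to0$ if $f$ is bounded on all multiples of $A$. In the other direction, a series of entire maps that converges uniformly on compact sets has an entire sum. A homogeneous polynomial $P$ with $|P|_q<\infty$ can be written uniquely as $\hat P\circ\pi_q$, with $\hat P$ a continuous polynomial on $E_q$.

**Definition 2.1.** A Fréchet space $E$ has $(\tilde\Omega)$ if for every $p$ there are $q=q(p)>p$ and $d>0$ such that for every $k$ there is a $C>0$ with
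$$|y|_q^{1+d}\le C|y|_k|y|_p^d,\qquad y\in E'.\tag{2.2}$$
A Fréchet space $G$ has $(DN)$ if there is a continuous seminorm $\nu_0$ on $G$ such that every continuous seminorm $\nu$ satisfies $\nu^2\le\nu_0\nu'$ with some continuous seminorm $\nu'$.

The space $s\approx\mathcal O(\mathbb C)$ of rapidly decreasing sequences has $(DN)$, and so do its closed subspaces. We will use the two conditions in the following familiar forms.

**Proposition 2.2.** (a) *If $p,q,d$ are as in (2.2), then for every $k$ there is a $C_k$ such that*
$$U_q\subset C_kr^dU_k+r^{-1}U_p,\qquad r>0.\tag{2.3}$$

(b) *Suppose $G$ has $(DN)$. Given a continuous seminorm $\nu$ and a number $d_0$, there are a $d\ge d_0$ and a continuous seminorm $\nu'$ with the following property. For every $r>0$, any $\gamma\in G'$ with $|\gamma|\le\nu$ is a sum $u+v$ of linear forms with $|u|\le r\nu_0$ and $|v|\le r^{-d}\nu'$.*

*Proof.* (a) If $y\in E'$ is bounded by $1$ on $W=Cr^dU_k+r^{-1}U_p$, then $|y|_q\le1$ by (2.2). By the bipolar theorem $U_q\subset\overline W\subset W+r^{-1}U_p$. Now replace $r$ by $2r$.

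(b) Iterating the definition gives $\nu^{1+d}\le\nu_0^d\nu'$ for any $d=2^j-1$, with a suitable $\nu'$. Hence $\nu\le r\nu_0+r^{-d}\nu'$. The Hahn–Banach theorem, applied to the diagonal of $G\oplus G$, provides $u$ and $v$. ∎

## 3. Factorization through Banach spaces

**Theorem 3.1.** *For a Fréchet space $E$ the following are equivalent.*

(a) *$E$ has $(\tilde\Omega)$.*

(b) *Every entire map $f$ from $E$ to a Banach space is of the form $g\circ\pi_q$, with some $q$ and an entire map $g$ on $E_q$. If $f$ is of bounded type, $g$ can be chosen of bounded type.*

(c) *Every entire function $E\to\mathbb C$ is uniformly holomorphic.*

(d) *Every entire function $E\to\mathbb C$ of bounded type is of uniformly bounded type.*

The necessity of $(\tilde\Omega)$ is contained in the next theorem, whose proof occupies section 4.

**Theorem 3.2.** *Suppose $E$ does not have $(\tilde\Omega)$. Then there are a $p$ and an entire function $f=\sum P_m\colon E\to\mathbb C$ of bounded type, with all $|P_m|_p<\infty$, such that for every $q\ge p$*

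(i) *$f$ is not continuous for $\|\ \|_q$;*

(ii) *there is a $\xi_q\in E_q$ with $\sup_m|\hat P_m(\xi_q)|=\infty$.*

For nuclear spaces the sufficiency of $(\tilde\Omega)$ is due to Meise and Vogt [MV3]. In general it follows from two lemmas. The first is a variant of the known description of $(\tilde\Omega)$ in terms of a single bounded set, cf. [DMV, MV3].

**Lemma 3.3.** *Suppose $E$ has $(\tilde\Omega)$, let $p,q,d$ be as in (2.2), and put $D=d+2$. For any $K\subset U_q$ there is a bounded absolutely convex $B\subset E$ such that*
$$K\subset e^{Dj}B+3e^{-j}U_p,\qquad j=0,1,\dots.\tag{3.1}$$
*If $K$ is precompact for $\|\ \|_p$, then $B$ can be chosen compact.*

*Proof.* We first show that for every $k$ and $\varepsilon>0$
$$U_{q(k)}\subset A+\varepsilon U_k\qquad\text{with some bounded }A\subset E.\tag{3.2}$$
Let $p_0=k$, $p_{i+1}=q(p_i)$, and $x=u_0\in U_{p_1}$. By (2.3), applied to the indices $p_i,p_{i+1},p_{i+2}$, we can successively write
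$$u_i=u_{i+1}+v_i,\qquad \|v_i\|_{p_i}\le2^{-i-1}\varepsilon,\qquad\|u_{i+1}\|_{p_{i+2}}\le M_{i+1},$$
where $M_0=1,M_1,\dots$ do not depend on $x$. Then $u=x-\sum_j v_j=u_i-\sum_{j\ge i}v_j$ satisfies $\|x-u\|_k\le\varepsilon$, and $\|u\|_{p_i}\le M_i+\varepsilon$ for all $i$. This proves (3.2).

Now let $C_k$ be the constants in (2.3) for the given $p,q,d$. Choose $k_j\ge p$ tending to infinity so slowly that $C_{q(k_j)}\le Ce^j$ with a fixed $C\ge1$. Apply (3.2) with $k=k_j$ and $\varepsilon=e^{-Dj}/C$ to obtain a bounded set $A_j$. We can assume $A_j\subset2U_{k_j}$, and then $B_0=C\bigcup_jA_j$ is bounded. Taking $r=e^j$ and $k=q(k_j)$ in (2.3),
$$U_q\subset Ce^{(d+1)j}U_{q(k_j)}+e^{-j}U_p\subset e^{(d+1)j}B_0+2e^{-j}U_p.$$
So the absolutely convex hull of $B_0$ satisfies (3.1).

If $K$ is precompact for $\|\ \|_p$, it has finite $e^{-j}$-nets. Hence $K\subset e^{(d+1)j}S_j+3e^{-j}U_p$ with finite sets $S_j\subset B_0$. The points of $\bigcup_je^{-j}S_j$ can be arranged in a null sequence. Its closed absolutely convex hull is compact and satisfies (3.1). ∎

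**Lemma 3.4.** *Let $K,B$ be as in Lemma 3.3 and $\theta=1/(2D+3)$. Every Banach space valued homogeneous polynomial $P$ with $|P|_p<\infty$ satisfies*
$$|P|_K\le|P|_{4B}^{\theta}\,|P|_{31U_p}^{1-\theta}.$$

*Proof.* Given $x\in K$, choose $u_j\in e^{Dj}B$ with $\|x-u_j\|_p\le3e^{-j}$. Put $x_0=u_0$ and $x_j=u_j-u_{j-1}$ for $j\ge1$. Then $x_j\in2e^{Dj}B$ and $\|x_j\|_p\le12e^{-j}$. Therefore the polynomial $\zeta\mapsto\sum_{j\le J}\zeta^jx_j$ maps the circle $|\zeta|=e^{-D-1}$ into $4B$, and the circle $|\zeta|=e^{1/2}$ into $31U_p$. Its value at $1$ is $u_J$. The three circles theorem gives the required bound for $\|P(u_J)\|$. Finally $P(u_J)\to P(x)$, because $P$ is continuous for $\|\ \|_p$. ∎

*Proof of Theorem 3.1.* Clearly (b) implies (c) and (d). A function of uniformly bounded type is uniformly holomorphic by Cauchy's estimates. Hence each of (c) and (d) implies (a), by Theorem 3.2.

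Assume (a), and let $f=\sum P_m$ be entire. Choose $p$ so that $f$ is bounded on a positive multiple of $U_p$, and let $q=q(p)$. By (2.1) the numbers $|P_m|_{31U_p}^{1/m}$ are bounded. In particular the $\hat P_m$ are defined on $E_q$.

Let $L$ be a compact subset of the open unit ball of $E_q$. For each $n$ choose a finite subset of $U_q$ whose image is within Hausdorff distance $1/n$ of $L$. The union $K$ of these sets is precompact for $\|\ \|_q$, hence for $\|\ \|_p$, and $L\subset\overline{\pi_qK}$. Take a compact $B$ as in Lemma 3.3. Since $f$ is bounded on all multiples of $B$, we have $|P_m|_{4B}^{1/m}\to0$, and so $|\hat P_m|_L^{1/m}\to0$ by Lemma 3.4. By homogeneity the same holds for every compact $L\subset E_q$. Thus $g=\sum\hat P_m$ is entire, and $f=g\circ\pi_q$.

If $f$ is of bounded type, the same argument with $K=U_q$ gives $|P_m|_q^{1/m}\to0$. Then $g$ is of bounded type. ∎

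## 4. The proof of Theorem 3.2

Since $(\tilde\Omega)$ fails, there is a $p$ such that for all $q\ge p$ and $d>0$ one can find a $k$ for which (2.2) holds with no constant $C$. Any larger $k$ will also do. For $q\ge p$ we apply this with $d=2^i-1$, $i=1,2,\dots$, and obtain indices
$$p=k_0(q)\le k_1(q)\le k_2(q)\le\dots.$$
A form that violates (2.2) has $0<|y|_p<\infty$ and can be normalized. Thus for each $i\ge1$ and $C\ge1$ there is a $y\in E'$ with
$$|y|_p=1,\qquad 1\ge|y|_q^{2^i}>C|y|_{k_i(q)}.$$
It is essential that $k_i(q)$ does not depend on $C$.

Fix $q\ge p$ and $n\ge1$. Taking $C=e^{2n^2}$, we find $y_1,\dots,y_n\in E'$ and numbers $b_i\ge2n^2$ such that
$$|y_i|_p=1,\qquad|y_i|_{k_i(q)}=e^{-b_i},\qquad|y_i|_q\ge e^{-b_i/2^i}.$$
Choose an integer $T=T_{qn}\ge\max_i b_i$ and put
$$m_i=\lceil T/b_i\rceil,\qquad Q_{qn}=y_1^{m_1}\cdots y_n^{m_n}.$$
As $T\le m_ib_i\le2T$, we have
$$\deg Q_{qn}\le T/n,\qquad |Q_{qn}|_{k_j(q)}\le e^{-jT}\quad(0\le j\le n),\qquad\prod_{i=1}^n|y_i|_q^{m_i}\ge e^{-2T}.\tag{4.1}$$
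For the middle inequality, note that on $U_{k_j(q)}$ each of the first $j$ factors $y_i^{m_i}$ is bounded by $e^{-T}$, and the others by $1$.

We enumerate the pairs $(q,n)$ and choose each $T_{qn}$ more than twice the previous one. Fix $\ell\in E'$ with $|\ell|_p=1$. The homogeneous polynomials $R_{qn}=(\ell/q)^{T_{qn}}Q_{qn}$ are bounded on $U_p$ and have distinct degrees. We claim that
$$f=\sum_{q\ge p}\ \sum_{n\ge1}R_{qn}\tag{4.2}$$
has the required properties.

Let $A\subset E$ be bounded, and let $M_k=\max(1,\sup_A\|x\|_k)$. By (4.1),
$$|R_{qn}|_A^{1/T_{qn}}\le q^{-1}M_p\,e^{-j}M_{k_j(q)}^{1/n},\qquad0\le j\le n.\tag{4.3}$$
If $q\ge2M_p^2$, the right hand side with $j=0$ is at most $1/2$, whatever $n$ is. For the finitely many remaining $q$, fix $j$ with $e^j\ge4M_p$. The right hand side is then at most $1/2$ for all large $n$. So $|R_{qn}|_A\le2^{-T_{qn}}$ with finitely many exceptions, and (4.2) converges uniformly on $A$. Therefore $f$ is entire and of bounded type, and its nonzero homogeneous terms $P_m$ are the $R_{qn}$.

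Next we show that for $q\ge p$ and $a\in E$,
$$\sup_n|R_{qn}|_{a+\delta U_q}=\infty\qquad\text{if }|\ell(a)|\ge e^3q\text{ and }0<\delta\le1.\tag{4.4}$$
Let $y_i$ be the forms used in $Q_{qn}$. Put $w_0=a$, and for $1\le i\le n$ choose $w_i\in(\delta/n)U_q$ with $|y_i(w_i)|\ge\delta|y_i|_q/(2n)$. For any linear form $y$ and any $i$, the mean of $\log|y(\zeta_0w_0+\dots+\zeta_nw_n)|$ over the torus $|\zeta_0|=\dots=|\zeta_n|=1$ is at least $\log|y(w_i)|$. This follows from Jensen's formula upon integrating first in $\zeta_i$. Adding these inequalities over the linear factors of $R_{qn}$, we find a point of the torus where
$$\Big|R_{qn}\Big(\sum_i\zeta_iw_i\Big)\Big|\ge\Big|\frac{\ell(a)}q\Big|^{T}\prod_{i=1}^n|y_i(w_i)|^{m_i}\ge e^{3T}\Big(\frac\delta{2n}\Big)^{T/n}e^{-2T}.$$
By homogeneity we can assume $\zeta_0=1$, and then $\sum\zeta_iw_i\in a+\delta U_q$. Since $(\delta/2n)^{1/n}\to1$ and $T=T_{qn}\to\infty$ as $n\to\infty$, (4.4) follows.

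Suppose $f$ were continuous for $\|\ \|_q$, and take $a$ as in (4.4). By compactness, $f$ would be bounded on a set of the form $\{\zeta a:|\zeta|\le1\}+\delta U_q$. This set is balanced, so (2.1) would contradict (4.4). This proves (i).

If (ii) failed, the closed sets $\{\xi:\sup_m|\hat P_m(\xi)|\le N\}$, $N\in\mathbb N$, would cover $E_q$. By Baire's theorem one of them would contain a ball inside the nonempty open set $\{|\hat\ell|>e^3q\}$. As $\pi_qE$ is dense, this again contradicts (4.4). ∎

## 5. Extension from subspaces

In this section $E$ is a closed subspace of a Fréchet space $F$. We say that $E\subset F$ has the *extension property* if every entire function $E\to\mathbb C$ is the restriction of an entire function on $F$.

**Theorem 5.1.** *For a Fréchet space $E$ the following are equivalent.*

(a) *$E$ has $(\tilde\Omega)$.*

(b) *$E\subset F$ has the extension property whenever $F/E$ is nuclear.*

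(c) *$E\subset F$ has the extension property whenever $F/E\approx\mathbb C^{\mathbb N}$.*

*If $E$ is nuclear, they are also equivalent to*

(d) *$E\subset F$ has the extension property whenever $F$ is nuclear.*

For nuclear $E$, Theorem 3.1 and the result of [MV2] quoted in the Introduction show that in (d) one may equally admit all locally convex $F$ defined by Hilbert seminorms.

*Proof.* (a)$\Rightarrow$(b). By Theorem 3.1 it is enough to extend each $\pi_q$ to a continuous linear map $F\to E_q$. Choose a continuous seminorm on $F$ that dominates $\|\ \|_q$ on $E$. Let $\pi\colon F\to X$ be the map to the associated Banach space, and $X_0=\overline{\pi E}$. The induced map $F/E\to X/X_0$ goes from a nuclear space to a Banach space. It is therefore nuclear, and lifts to a continuous linear $\Lambda\colon F/E\to X$. Then $z\mapsto\pi z-\Lambda(z+E)$ takes values in $X_0$. Its composition with the natural map $X_0\to E_q$ extends $\pi_q$.

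Clearly (b) implies (c) and (d). To finish, suppose $E$ does not have $(\tilde\Omega)$, and take $p,f,\xi_q$ from Theorem 3.2. After renumbering, $p=1$. Write $\iota$ for the canonical maps $E_j\to E_k$, $j\ge k$. Following a standard construction of extensions of Fréchet spaces, cf. [V2], let
$$F=\Big\{\big((x_k),(t_k)\big)\in\prod_kE_k\times\mathbb C^{\mathbb N}:\ x_k-\iota x_{k+1}=t_k\xi_k\text{ for all }k\Big\}.$$
This is a Fréchet space with fundamental seminorms $\nu_q=\sum_{k\le q}\|x_k\|+\sum_{k<q}|t_k|$. It contains $E$ as the subspace $t=0$.

Given $t\in\mathbb C^{\mathbb N}$, write $t_k\xi_k=\pi_k\eta_k+r_k$ with $\eta_k\in E$ and $\|r_k\|\le2^{-k}$. Then
$$x_k=\sum_{j\ge k}\iota r_j-\pi_k(\eta_1+\dots+\eta_{k-1})$$
solves the defining equations, and so $F/E\approx\mathbb C^{\mathbb N}$. The Banach space associated with $\nu_q$ is isomorphic to $E_q\oplus\mathbb C^{q-1}$, and the linking maps differ from those of $E$ by operators of finite rank. Hence $F$ is nuclear if $E$ is.

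Suppose $f$ extends to an entire function $\sum\tilde P_m$ on $F$. By (2.1) all $\tilde P_m$ are continuous for one $\nu_q$. Consider the point $z\in F$ with $t_q=1$, all other $t_k=0$, $x_k=\iota\xi_q$ for $k\le q$, and $x_k=0$ for $k>q$. If $a_n\in E$ and $\pi_qa_n\to\xi_q$, then $\nu_q(a_n-z)\to0$. Therefore
$$\tilde P_m(z)=\lim_nP_m(a_n)=\hat P_m(\xi_q).$$
These numbers are unbounded, although $\sum\tilde P_m(z)$ converges. This contradiction shows that (c) fails, and so does (d) when $E$ is nuclear. ∎

We turn to conditions on the quotient.

**Theorem 5.2.** (a) *If $E$ is nuclear and has a Schauder basis, and $F/E$ has $(DN)$, then $E\subset F$ has the extension property. The extensions can be chosen of bounded type.*

(b) *If a nuclear Fréchet space $G$ does not have $(DN)$, there is a pair $E\subset F$ without the extension property such that $E\approx s$, $F$ is nuclear, and $F/E\approx G$.*

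When $F$ is nuclear and $E$ has the invariant $(\Omega)$, a weakening of $(\tilde\Omega)$, part (a) follows from the splitting theorem of Vogt and Wagner [VW]. Its content is that no such condition on $E$ is needed. We do not know whether the basis can be dispensed with. Part (a) will be proved in section 6. Part (b) is an application of an argument from [MV1].

*Proof of Theorem 5.2*(b). By a theorem of Vogt, for every nuclear Fréchet space $G$ there is an exact sequence $0\to s\to F\to G\to0$ in which $F$ is a closed subspace of $s$, see [MV4, §31]. Identify the kernel $E\approx s$ with $\mathbb C\oplus\mathcal O(\mathbb C)$, and suppose $f(\zeta,h)=h(\zeta)$ has an entire extension $\tilde f$ to $F$. The formula
$$(Tz)(\zeta)=\frac{d}{dt}\Big|_{t=0}\tilde f\big((\zeta,0)+tz\big)$$
defines a continuous linear $T\colon F\to\mathcal O(\mathbb C)$ with $T(c,h)=h$. Together with a Hahn–Banach extension of the coordinate $c$, it gives a projection $F\to E$. Thus $G$ embeds in $s$ and has $(DN)$, a contradiction. ∎

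## 6. The proof of Theorem 5.2(a)

We begin by extending linear forms. The lemma says that a loss of $e^\lambda$ allows one to preserve, for all $k$ at once, smallness down to $e^{-\rho_k\lambda}$, where
$$\rho_k=k2^k,\qquad k\ge0.$$
The proof uses successive corrections of the kind familiar from splitting theory [VW].

**Lemma 6.1.** *Suppose $F/E$ has $(DN)$, and let $p_0,p_1,\dots$ be continuous seminorms on $E$. There are continuous seminorms $\sigma_0,\sigma_1,\dots$ on $F$ with the following property. Let $0=\varphi_0\le\varphi_1\le\dots$ and $\lambda\ge0$ be real numbers, and let $y\in E'$ satisfy $|y|\le e^{-\varphi_k}p_k$ for all $k$. Then $y$ has an extension $Y\in F'$ such that*
$$|Y|\le e^{\lambda-\min(\varphi_k,\,\rho_k\lambda)}\sigma_k,\qquad k\ge0.\tag{6.1}$$

*Proof.* Put $\mu_k=e^{-\min(\varphi_k,\rho_k\lambda)}$, so that $1=\mu_0\ge\mu_1\ge\dots$. Choose continuous seminorms $\tilde p_k$ on $F$ that dominate $p_k$ on $E$, and extensions $Y_k$ of $y$ with $|Y_k|\le\mu_k\tilde p_k$. We regard seminorms and forms on $F/E$ as functions on $F$.

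We construct continuous seminorms $\tau_k$ on $F$, independent of $y$, $(\varphi_k)$ and $\lambda$, and extensions $Z_k$ of $y$ with $|Z_k|\le\mu_k\tau_k$. Start with $\tau_0=\tilde p_0$ and $Z_0=Y_0$. Given $\tau_k$ and $Z_k$, the form $Z_k-Y_{k+1}$ vanishes on $E$. It is bounded by $\mu_k\nu$, where $\nu$ is the quotient seminorm of $\tau_k+\tilde p_{k+1}$. Take $d\ge\rho_{k+1}$ and $\nu'$ from Proposition 2.2(b), and use $r=2^{-k}e^\lambda$. This gives $Z_k-Y_{k+1}=u_k+v_k$, where $u_k,v_k$ vanish on $E$ and
$$|u_k|\le2^{-k}e^\lambda\mu_k\nu_0,\qquad|v_k|\le2^{kd}e^{-d\lambda}\nu'\le2^{kd}\mu_{k+1}\nu'.$$
Set $Z_{k+1}=Z_k-u_k=Y_{k+1}+v_k$ and $\tau_{k+1}=\tilde p_{k+1}+2^{kd}\nu'$.

Finally, $Y=Z_0-\sum_ju_j=Z_k-\sum_{j\ge k}u_j$ extends $y$ and satisfies (6.1) with $\sigma_k=\tau_k+2\nu_0$. ∎

The next lemma decides how the loss is shared among the factors of a monomial.

**Lemma 6.2.** *Given $\phi_1,\dots,\phi_m\ge0$ and $S>0$, there are $h_j\in[0,\phi_j]$ with $\sum h_j\le S$ such that for every $\beta>0$ at least one of the following holds:*

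(i) *$h_j=\phi_j$ whenever $\phi_j\ge2\beta$;*

(ii) *$\sum_j(h_j-\beta)^+\ge S/2-\beta$.*

*Proof.* We can assume $\phi_1\ge\dots\ge\phi_m$. Put $h_j=\min(\phi_j,\,S-h_1-\dots-h_{j-1})$. Suppose (i) fails, and let $J$ be the first index with $h_J<\phi_J$. Then $\phi_J\ge2\beta$ and $h_1+\dots+h_J=S$. For $j<J$ we have $h_j=\phi_j\ge2\beta$, whence $(h_j-\beta)^+\ge h_j/2$. Also $(h_J-\beta)^+\ge h_J/2-\beta$, and (ii) follows by summation. ∎

*Proof of Theorem 5.2*(a). By the Dynin–Mityagin theorem and the Grothendieck–Pietsch criterion [MV4, §28], $E$ is a Köthe space. It consists of all sequences $x=(x_i)$ for which the seminorms $\sup_i|x_i|w_k(i)$ are finite, where $0\le w_1\le w_2\le\dots$. Moreover, each $w_k$ is dominated by a summable sequence times a later weight.

Let $f$ be entire on $E$, and let $c_\alpha$ be its Taylor coefficients at $0$, indexed by finitely supported multiindices. Bounded subsets of $E$ are relatively compact, so $f$ is bounded on all multiples of the polydisc $\{x':|x'_i|\le|x_i|\}$. By Cauchy's estimates,
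$$|c_\alpha x^\alpha|^{1/|\alpha|}\to0\quad\text{as }|\alpha|\to\infty,\qquad\text{for each }x\in E.\tag{6.2}$$

Further, $|f|\le M$ on some set $\{\sup_i|x_i|w_p(i)\le\delta\}$. Using the domination property twice, we find a later weight $a_0$ and a summable sequence $b\ge0$ with $w_p/\delta\le b^2a_0$. Let $a_0\le a_1\le\dots$ be the weights from $a_0$ on, and $p_k(x)=\sup_i|x_i|a_k(i)$. Let $I=\{i:a_0(i)>0\}$, and rescale the coordinates so that $a_0=1$ on $I$. By Cauchy's estimates $c_\alpha=0$ unless $\alpha$ is supported in $I$, and
$$|c_\alpha|\le Mb^{2\alpha}.\tag{6.3}$$
From now on all multiindices are supported in $I$. For $i\in I$ put $\varphi_k(i)=\log a_k(i)$, so that $|x_i|\le e^{-\varphi_k(i)}p_k(x)$.

We now extend the monomials. Let $|\alpha|=m\ge1$, and write $x^\alpha=x_{i_1}\cdots x_{i_m}$. For each $k\ge1$ apply Lemma 6.2 with $\phi_j=\varphi_k(i_j)$ and $S=km$, obtaining numbers $h_{jk}$. Put $\lambda_j=\sum_{k\ge1}h_{jk}/\rho_k$. Then
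$$\sum_j\lambda_j\le m,\qquad\min\big(\varphi_k(i_j),\rho_k\lambda_j\big)\ge h_{jk}.$$
By Lemma 6.1 the coordinate $x_{i_j}$ has an extension $Y_j\in F'$ with
$$|Y_j|\le e^{\lambda_j}\sigma_0,\qquad|Y_j|\le e^{\lambda_j-h_{jk}}\sigma_k\quad(k\ge1).$$
Define $Q_\alpha=Y_1\cdots Y_m$, and $Q_0=1$.

Fix a bounded $A\subset F$, and choose $\beta_k>0$ with $\sigma_k\le e^{\beta_k}$ on $A$. With
$$g_j=\sup_{k\ge1}(h_{jk}-\beta_k)^+\in[0,\infty]$$
we have $|Y_j|_A\le e^{\lambda_j+\beta_0-g_j}$, and therefore
$$|Q_\alpha|_A\le\exp\Big((1+\beta_0)m-\sum_jg_j\Big).\tag{6.4}$$
The main step is to show that
$$|c_\alpha Q_\alpha|_A^{1/|\alpha|}\to0\quad\text{as }|\alpha|\to\infty.\tag{6.5}$$

Suppose not. Then there are an $\eta>0$ and a sequence $\mathcal A$ of multiindices, with degrees $m$ tending to infinity, such that $|c_\alpha Q_\alpha|_A\ge\eta^m$ for $\alpha\in\mathcal A$. By (6.3) and (6.4) there is a constant $H$ such that $\sum_jg_j\le Hm$ for $\alpha\in\mathcal A$. Fix an integer $k_0>2H$.

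Let $k\ge k_0$. If the numbers $h_{jk}$ of some $\alpha\in\mathcal A$ satisfy alternative (ii) of Lemma 6.2 with $\beta=\beta_k$, then
$$km/2-\beta_k\le\sum_jg_j\le Hm.$$
This bounds $m$, so it happens for only finitely many $\alpha\in\mathcal A$. Choose $\gamma_k\ge2\beta_k$ larger than all the numbers $\varphi_k(i_j)$ that belong to these exceptional $\alpha$. The other $\alpha\in\mathcal A$ satisfy alternative (i), so for each of their factors either $\varphi_k(i_j)<2\beta_k$ or $\varphi_k(i_j)=h_{jk}$. In every case
$$\varphi_k(i_j)-\gamma_k\le g_j,\qquad\alpha\in\mathcal A,\quad1\le j\le m,\quad k\ge k_0.\tag{6.6}$$

Define $x_i=\inf_{k\ge k_0}e^{\gamma_k-\varphi_k(i)}$ for $i\in I$, and $x_i=0$ otherwise. Then $p_k(x)\le e^{\gamma_k}$ for $k\ge k_0$, so $x\in E$. By (6.6), $x_{i_j}\ge e^{-g_j}$. Hence for $\alpha\in\mathcal A$, using (6.4),
$$|c_\alpha x^\alpha|\ge|c_\alpha|e^{-\sum g_j}\ge e^{-(1+\beta_0)m}|c_\alpha Q_\alpha|_A\ge\big(\eta e^{-1-\beta_0}\big)^m.$$
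This contradicts (6.2), and (6.5) is proved.

It remains to sum the series. By (6.3) and (6.4), $|c_\alpha Q_\alpha|_A\le Mb^{2\alpha}e^{(1+\beta_0)m}$, which is summable over the $\alpha$ of any fixed degree $m$. Given $\varepsilon>0$, (6.5) also gives $|c_\alpha Q_\alpha|_A\le\varepsilon^m$ for large $m$. Taking the geometric mean of the two bounds, for large $m$
$$\sum_{|\alpha|=m}|c_\alpha Q_\alpha|_A\le M^{1/2}\big(\varepsilon e^{1+\beta_0}\big)^{m/2}\Big(\sum_ib_i\Big)^m.$$
For small $\varepsilon$ this is summable in $m$. Thus $\tilde f=\sum c_\alpha Q_\alpha$ converges uniformly on bounded subsets of $F$, and is an entire function of bounded type. It agrees with $f$ on finitely supported sequences, hence on all of $E$. ∎

## 7. An example

By Vogt's theorem [V1], the condition $(LB^\infty)$ means that every continuous linear map $E\to s$ sends some neighborhood of $0$ to a bounded set. It is known to be strictly weaker than $(\tilde\Omega)$. We write down a simple space that separates the two, in order to show that the extension property cannot be tested on linear maps into $s$.

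**Theorem 7.1.** *There is a pair $E\subset F$ of nuclear Fréchet spaces such that $E$ has a basis and every continuous linear map $E\to s$ extends to $F$, but some entire function on $E$ does not.*

*Proof.* Let $E$ consist of the double sequences $x=(x_{jn})_{j,n\ge1}$ for which all $\|x\|_k=\sum|x_{jn}|w_k(j,n)$ are finite, where
$$w_k(j,n)=e^{(j+n)\psi_j(k)},\qquad\psi_j(k)=\begin{cases}-1/k,&k\le j,\\ j-1/k,&k>j.\end{cases}$$
Since $w_k/w_{k+1}\le e^{-(j+n)/(k^2+k)}$, the space $E$ is nuclear.

Suppose (2.2) holds for $p=1$ with some $q,d$. Choose $j\ge\max(q,d+1)$ and $k=j+1$. Testing (2.2) on the coordinates $x_{jn}$ and letting $n\to\infty$ gives
$$j-\frac1{j+1}-d+\frac{1+d}q\le0,$$
which is false. So $E$ does not have $(\tilde\Omega)$, and Theorem 5.1 provides a nuclear $F\supset E$ without the extension property.

Now let $L\colon E\to s$ be continuous and linear, with matrix $(L_{i,jn})$. There are indices $k(N)$ and constants $C_N$ such that
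$$i^N|L_{i,jn}|\le C_Nw_{k(N)}(j,n),\qquad N\ge0.\tag{7.1}$$
Put $q=k(0)+1$ and $c=q(q-1)$. We claim that for each $N$ the quotient $i^N|L_{i,jn}|/w_q(j,n)$ is bounded.

If $e^{j+n}\ge i^{cN}$, then $i^Nw_{k(0)}\le w_q$, and we use (7.1) with exponent $0$. Suppose $e^{j+n}<i^{cN}$, and let $J=k(N+cN)$. When $j\ge J$ we have $w_J/w_q\le e^{j+n}<i^{cN}$, and we use (7.1) with exponent $N+cN$. When $j<J$ we have $w_k/w_q\le e^{J(j+n)}<i^{cNJ}$ for every $k$, and we use (7.1) with exponent $N+cNJ$. This proves the claim.

Thus $L(U_q)$ is bounded in $s$, and $L$ factors through $\pi_q$. As $F/E$ is nuclear, $\pi_q$ extends to $F$ by the first paragraph of the proof of Theorem 5.1. Hence so does $L$. ∎
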